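\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Counting real discs and spheres by blowing up]
{Counting real $J$-holomorphic discs and spheres by blowing up the point conditions}
\author{Claude}
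\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the signed count of real $J$-holomorphic spheres through a real configuration of points is invariant, for strongly semi-positive symplectic manifolds of dimension four and six. Once the point conditions are blown up, the linearized operator acts on a trivial bundle of rank three, and the sign of a curve is a Leray--Schauder sign. The cancellation at a reducible curve then comes down to the inequality $\eps^2>0$, in both dimensions and for every type of configuration. We then identify this count with Cho's counts of discs.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$, where $n=2$ or $3$, and $L$ is the fixed locus of an anti-symplectic involution $\tau$. We suppose that $L$ is oriented and fix a spin structure on it. One exists because $n\le3$; for relative spin structures see Remark \ref{rem:rel}. We also suppose that $M$ is strongly semi-positive: a spherical class of positive area with $c_1\ge 2-n$ has $c_1\ge1$. Almost complex structures are $\omega$-compatible and satisfy $\tau^*J=-J$.

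A \emph{real configuration} is a $\tau$-invariant set $\bx=\{x_1,\dots,x_k\}$ with $r\ge1$ points on $L$. Its \emph{type} consists of $k$ and the number of its points on each component of $L$. A \emph{real sphere} is a simple $J$-holomorphic map $u:\CP^1\to M$ with $u(\bar z)=\tau u(z)$. We count real spheres modulo $G=PGL_2(\RR)$. Each has two halves, which are discs with boundary on $L$. Fix $\alpha\in H_2(M;\ZZ)$ with
\begin{equation}\label{eq:dim}
c_1(\alpha)=(n-1)k+3-n .
\end{equation}
For generic $J$, finitely many real spheres of class $\alpha$ pass through $\bx$. Definition \ref{def:sign} gives each a sign $s(u)=\pm1$.

\begin{main}
{\rm(a)} The sum $\sum_u s(u)$ is the same for all real configurations of a given type and all generic $J$.

{\rm(b)} Each half of $u$ enters Cho's $A$-count (if $n=3$) or $B$-count (if $n=2$) with the sign $\kappa\, s(u)$, where $\kappa=\pm1$ depends only on $n,k,r$. Hence these counts of discs are invariant as well.
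\end{main}

This is the main theorem of Cho \cite[Theorem 4.1 and Proposition 5.1]{C}. His separate result on discs with fixed interior marked points is not considered here.

Invariant counts were first found by Welschinger \cite{W1,W2,W3}. His proofs follow the sign across reducible curves and also across the critical points of the evaluation map, such as cuspidal curves. Cho \cite{C} and Solomon \cite{S} avoid the critical points by expressing the count as a degree. In exchange they need a coherent orientation of the moduli spaces of discs, a formula for the effect of conjugation on it, and a formula for the orientation of the boundary strata. In dimension four they also need a correction for the cyclic order of the marked points. The cancellation is then a list of congruences modulo four, checked in \cite{C} for each dimension and again for non-real points. The later treatments \cite{G,Ch} work with real spheres but rest on the same sign computations.

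Our proof of (a) uses none of these ingredients. For $n=3$, blowing up the points lowers the degree of $u^*TM$ from $2k$ to zero, and the real locus stays orientable. For $n=2$ the same happens after adding one line bundle. The linearized operator thus becomes $\dbar+A$ on the trivial bundle $\CC^3$, with no conditions at the marked points. Its sign involves no choice of a half of the sphere and no ordering of the points. Near a reducible curve we write the domain as $zw=\eps$ and place two auxiliary points on each component. The orientation then acquires a factor $\eps^{-2}$, which does not change sign with $\eps$.

Several ideas are borrowed. The pairing of the two smoothings of a reducible curve, and the restriction on the degrees of its components, are in \cite{C,S,W1}. Signs defined by deforming a Cauchy--Riemann operator, and the addition of a determinant line, occur in \cite{W3}. The use of a spin structure to select frames is from \cite{FOOO}. Trading point conditions for blow-ups is classical in the complex theory \cite{H}, and a spin structure on the blow-up of $\RP^3$ is used for another purpose in \cite{W2}. The device in Lemma \ref{lem:glue} is a form of linear gluing in the manner of \cite{Do,HWZ}. Our contribution is to use the blow-up to remove the sign computations.

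Part (a) is proved in Sections 2--4. Like the earlier proofs, it relies on standard transversality, compactness and gluing, here without any orientations. Section 5 states these facts and carries out the dimension count. Section 6 proves (b), and is the only place where coherent orientations appear.

\section{Orientation of the moduli space of real spheres}

\subsection{Leray--Schauder signs}
Let $F$ be an invertible operator on a real Banach space with $F-1$ compact. Its Leray--Schauder sign is $\sgn F=(-1)^\nu$, where $\nu$ is the total algebraic multiplicity of its negative eigenvalues. This sign is locally constant and multiplicative, and it does not change if $F$ is restricted to a closed subspace containing the image of $F-1$ \cite[\S8]{De}.

Let $\cW$ be the space of $W^{1,3}$ maps $f:\CP^1\to\CC^3$ with $f(\bar z)=\overline{f(z)}$. These maps are H\"older continuous with exponent $1/3$. Let $\cL$ be the space of $\CC^3$-valued $(0,1)$-forms of class $L^3$ with the same symmetry. For any bounded projection $\pi$ of $\cW$ onto the constants, $(\pi,\dbar)$ identifies $\cW$ with $\RR^3\oplus\cL$.

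Let $m=0$ or $1$, and let $\cD:\RR^m\oplus\cW\to\cL$ differ from $\dbar$ by a compact operator. Suppose that a bounded map $\lambda:\RR^m\oplus\cW\to\RR^{m+3}$ is injective on $\ker\cD$. Under the identification above, $(\lambda,\cD)$ is an invertible compact perturbation of the identity. We orient $\ker\cD$ by the form
\begin{equation}\label{eq:or}
\sgn(\lambda,\cD)\;\lambda_1\wedge\dots\wedge\lambda_{m+3}.
\end{equation}
This orientation is independent of $\pi$, since the projections form a convex set. It is independent of $\lambda$ by multiplicativity.

\subsection{Blowing up the point conditions}
Put $N=L$ if $n=3$, and $N=L\times\RR$ if $n=2$. Let $\widetilde N$ be the real blow-up of this spin $3$-manifold at the real points of $\bx$. The blow-down $(a,b,c)\mapsto(a,ab,ac)$ has Jacobian $a^2$, so the orientation extends to $\widetilde N$. Fix once and for all a spin structure on the blow-up of $\RR^3$ at the origin, and insert it at each point through an oriented chart. Since a punctured ball is simply connected, this extends the spin structure to $\widetilde N$.

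Let $u$ be a real sphere of class $\alpha$ with a conjugation-invariant set of marked points $z_i$, such that $u(z_i)=x_i$ and $du(z_i)\ne0$. Put
\[
W_u=u^*TM\quad(n=3),\qquad
W_u=u^*TM\oplus\Lambda_u\quad(n=2),
\]
where $\Lambda_u=u^*K\otimes\cO(2z_1+\dots+2z_k)$ and $K=\det_\CC T^*M$. The real part of $\Lambda_u$ is oriented, because $L$ is oriented and the second factor is a square. In both cases, therefore, $W_u$ has rank $3$, degree $2k$ and real part $u^*TN$.

Let $D_u$ be the linearized Cauchy--Riemann operator. For $n=2$ we extend it to $\Lambda_u$ by the Dolbeault operator of a $\tau$-compatible connection on $K$. Such connections form a convex set, and the choice will not matter.

We now modify $W_u$ at the marked points. Take a local coordinate $z$ centered at $z_i$ and a local frame $(\partial_zu,\nu_2,\nu_3)$ of $W_u$. Let $E_u$ be the bundle that equals $W_u$ away from the marked points and has the local frame
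\begin{equation}\label{eq:frame}
(\partial_zu,\;z\nu_2,\;z\nu_3)
\end{equation}
near $z_i$. Its smooth sections are those of $W_u$ whose normal component is divisible by $z$, so it is independent of the choices. Its degree is $2k-2k=0$.

The differential of the blow-down identifies the real part of $E_u$ with the pull-back of $T\widetilde N$ near the real marked points. Elsewhere it is the pull-back of $TN$. It therefore inherits an orientation and a spin structure. A conjugation-equivariant frame $e=(e_1,e_2,e_3)$ of $E_u$ over $\CP^1$ is \emph{admissible} if along $\RP^1$ it is positive and lifts to a closed loop in the spin bundle. We regard $e$ as a bundle map $\CC^3\to W_u$. A section $\xi$ of $W_u$ is \emph{tangent at the marked points} if $\xi(z_i)\in\operatorname{im}du(z_i)$ for all $i$.

\begin{lemma}\label{lem:frame}
{\rm(i)} Admissible frames exist and are unique up to homotopy.

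{\rm(ii)} In such a frame $D_u=\dbar+A$, where $A$ is bounded and of order zero.

{\rm(iii)} If $\xi\in W^{1,3}(W_u)$ is tangent at the marked points and $e^{-1}D_u\xi\in L^3$, then $e^{-1}\xi\in W^{1,3}$.
\end{lemma}
\begin{proof}
(i) Since $\pi_1GL_3^+(\RR)=\ZZ/2$, the spin structure selects one homotopy class of frames along $\RP^1$. The obstruction to extending such a frame over a half-sphere lies in $\pi_1GL_3(\CC)=\ZZ$ and is half the degree of $E_u$, so it vanishes. The extension is unique up to homotopy because $\pi_2GL_3(\CC)=0$. Reflect it to the other half.

(ii) For a complex function $g$ we have $D_u(g\,\partial_zu)=(\dbar g)\,\partial_zu$, by the standard identity $D_u\circ du=du\circ\dbar$. Also $D_u(gz\nu_j)=(\dbar g)z\nu_j+O(|zg|)$, while $e^{-1}=O(1/|z|)$.

(iii) By H\"older continuity, $f=e^{-1}\xi$ is $O(|z|^{-2/3})$ near a marked point. Hence $f\in L^{5/2}$, and the equation $\dbar f=e^{-1}D_u\xi-Af$ holds weakly across that point. Elliptic regularity gives first $f\in W^{1,5/2}\subset C^0$ and then $f\in W^{1,3}$.
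\end{proof}

\subsection{The sign of a real sphere}
Let $J_t$, $0\le t\le1$, be a generic path with generic ends, whose values at the points of $\bx$ do not depend on $t$. Let $\widetilde Z$ be the space of tuples $(t,u,z_1,\dots,z_k)$, where $u$ is a real $J_t$-holomorphic sphere of class $\alpha$ with a conjugation-invariant set of marked points and $u(z_i)=x_i$. Put $Z=\widetilde Z/G$. Then $Z$ is a $1$-manifold, and its curves are immersed at the marked points (Proposition \ref{prop:mod}).

A tangent vector to $\widetilde Z$ is a pair $(\dot t,\xi)$, where $\xi$ is a real section of $u^*TM$, tangent at the marked points, with
\[
D_u\xi+\tfrac12\,\dot t\,(\partial_tJ_t)\circ du\circ j=0 .
\]
The motion of the marked points is determined by $\xi(z_i)+du(\dot z_i)=0$. Allowing $\xi$ to take values in $W_u$ adds no solutions, because for $n=2$ the bundle $\Lambda_u(-\sum z_i)$ has degree $-1$. By Lemma \ref{lem:frame}, the substitution $\xi=ef$ identifies $T\widetilde Z$ with the kernel of
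\[
\cD_u:\RR\oplus\cW\to\cL,\qquad \cD_u(\dot t,f)=\dbar f+Af+\dot t\,b .
\]
Here $b$ is bounded, since $\partial_tJ_t$ vanishes on $\bx$. Let $X_1,X_2,X_3$ be the infinitesimal reparametrizations by $\partial_z,\ z\partial_z,\ z^2\partial_z$. For a fixed generic $J$ they form a basis of $\ker(\dbar+A)$.

\begin{definition}\label{def:sign}
The sign $s(u)$ is $+1$ if the basis $X_1,X_2,X_3$ of $\ker(\dbar+A)$ is positive for the orientation \eqref{eq:or}, and $-1$ otherwise.
\end{definition}

\begin{lemma}\label{lem:orient}
The sign $s(u)$ does not depend on the frame or the parametrization. Formula \eqref{eq:or} orients $\widetilde Z$ and $Z$. At $t=0$ and $t=1$ the orientation of $Z$ is $s(u)\,dt$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:frame}(i), the orientations of the kernels do not depend on the frame. Locally on $\widetilde Z$ we can choose the frames continuously. Then $A$ and $b$ stay bounded and vary continuously off the marked points, so they vary continuously in $L^3$. Taking for $\lambda$ a combination of $\dot t$ and values of $\xi$ at unmarked points, we see that \eqref{eq:or} orients $\widetilde Z$.

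Pull-back by any element of $G$ preserves admissibility, commutes with $\dbar$ and fixes the constants. So it preserves the orientations of the kernels. The adjoint action of $G$ has determinant $1$. Hence $s(u)$ is well defined, and we may orient $Z$ by calling $v$ positive when $(v,X_1,X_2,X_3)$ is positive.

At $t=0,1$ take $\lambda=(\dot t,\lambda'(f))$. The image of $(\lambda,\cD_u)-1$ lies in the subspace $\dot t=0$, so $\sgn(\lambda,\cD_u)=\sgn(\lambda',\dbar+A)$. This gives the last assertion.
\end{proof}

\section{Reducible curves and their cancellation}
A \emph{wall curve} is a real stable map of class $\alpha$ through $\bx$, at some time $t$, with the following three properties. It consists of two real spheres, immersed at the marked points and joined at a real node. Its only infinitesimal deformations as a nodal real curve through $\bx$, with $t$ free, are reparametrizations. Finally, the Chern numbers $d_j$ of its components and their numbers $k_j$ of marked points satisfy
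\begin{equation}\label{eq:split}
d_j=2k_j\quad(n=3),\qquad \{k_1-d_1,\;k_2-d_2\}=\{0,-1\}\quad(n=2).
\end{equation}
The next statement involves no signs, and we postpone its proof to Section \ref{sec:mod}.

\begin{prop}\label{prop:mod}
The space $Z$ is a $1$-manifold whose boundary consists of the curves at $t=0,1$. Its curves are immersed at the marked points. It is compactified by finitely many wall curves. Each wall curve is the limit of exactly two ends of $Z$, one for each way of matching the halves of its two components.
\end{prop}

Fix a wall curve $u_0$. For real $\eps$ let $S_\eps=\{zw=\eps\}\subset\CP^1\times\CP^1$. On each component of $u_0$ choose two real points, other than the node and the marked points, at which $u_0$ is immersed. Identify the domain with $S_0$ so that these points $p_1,p_2,p_3,p_4$ are $z=\pm1$ and $w=\pm1$. Near $u_0(p_j)$ choose a function $h_j$ on $L$ such that $h_j\circ u_0$ has a simple zero at $p_j$ on the real circle.

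For $u\in Z$ near $u_0$, the function $h_j\circ u$ has a unique nearby zero, again written $p_j$. The cross-ratio of these zeros determines a small real $\eps\ne0$, and a coordinate $z$ on the domain in which
\begin{equation}\label{eq:four}
(p_1,p_2,p_3,p_4)=(1,-1,\eps,-\eps).
\end{equation}
Setting $w=\eps/z$ identifies the domain with $S_\eps$. As $u\to u_0$ we have $\eps\to0$, and the maps converge smoothly away from the node. The half $\operatorname{Im}z>0$ is matched with $\operatorname{Im}w<0$ when $\eps>0$, and with $\operatorname{Im}w>0$ when $\eps<0$. So $\eps$ has opposite signs on the two ends. Regard $h_j$ as a function on $N$ and put
\[
\lambda_j(\dot t,f)=dh_j\big((ef)(p_j)\big),\qquad j=1,\dots,4.
\]

\begin{lemma}\label{lem:glue}
For $u\in Z$ near $u_0$ the operator $(\lambda,\cD_u)$ is invertible, and its sign is the same on both ends.
\end{lemma}
\begin{proof}
We first choose frames. The bundle $E_{u_0}$ is defined as before. It has degree zero on each component, by \eqref{eq:split} if $n=3$ and by construction if $n=2$. So each component has an admissible frame. After a homotopy, both frames are pulled back near the node from one local frame of $TM$ (or of $TM\oplus K$). For $u$ near $u_0$, use this local frame on the neck, and elsewhere use frames converging to those of $u_0$. The resulting frame is admissible for either sign of $\eps$, because the frame of $u_0$ lifts to the spin bundle over the whole real figure eight.

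For a form $\eta$ on $S_\eps$, let $\eta'$ be its restriction to $|z|>|w|$, extended by zero to the $z$-sphere. Define $\eta''$ on the $w$-sphere in the same way. On the neck, $|A|+|b|\le C|du|$. The decay estimate for annuli of small energy \cite[Lemma 4.7.3]{MS}, with exponent $1/2$, and the mean value inequality give $|\partial_zu|\le C|z|^{-1/2}$ on the half $|z|>|w|$ of the neck, uniformly in $u$. The same holds for $w$ on the other half. Since $|z|^{-1/2}$ is locally in $L^3$, dominated convergence shows that $A',A'',b',b''$ converge in $L^3$ to those of $u_0$.

Next we put all the operators on one space. For $\eta\in\cL$, let $T\eta\in\cW$ be the solution of $\dbar T\eta=\eta$ with $T\eta(0)=0$. Given $(\dot t,c,\eta_1,\eta_2)\in\RR\oplus\RR^3\oplus\cL\oplus\cL$, let $f$ be the restriction to $S_\eps$ of
\[
c+T\eta_1(z)+T\eta_2(w),
\]
and set
\[
F_u(\dot t,c,\eta_1,\eta_2)=\big(\lambda(\dot t,f),\ \ \eta_1+(Af+\dot t\,b)',\ \ \eta_2+(Af+\dot t\,b)''\big).
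\]
This is a compact perturbation of the identity, and it is also defined for $u=u_0$. Where $|z|>|w|$ we have $|w|\le|\eps|^{1/2}$, so $|T\eta_2(w)|\le C|\eps|^{1/6}\|\eta_2\|$. The symmetric bound holds on the other half. Hence $F_u\to F_{u_0}$ in norm.

An element of $\ker F_{u_0}$ is an infinitesimal deformation of the nodal curve. Indeed, for $n=2$ its extra component is a holomorphic section of a line bundle on $S_0$ with degrees $0$ and $-1$, by \eqref{eq:split}, and so it vanishes. The element is therefore given by two holomorphic vector fields vanishing at the node. As $\lambda=0$, each also vanishes at $\pm1$ and is zero. Thus $F_{u_0}$ is invertible. For $u$ near $u_0$, so is $F_u$, and $\sgn F_u=\sgn F_{u_0}$.

Finally, for $\eps\neq0$ the image of $F_u-1$ lies in the closed subspace where $(\eta_1,\eta_2)=(\eta',\eta'')$ for some form $\eta$ on $S_\eps$. On this subspace $\eta=\dbar f$, and $f\mapsto c$ is a bounded projection onto the constants. So the restriction of $F_u$ is exactly $(\lambda,\cD_u)$, which is therefore invertible with sign $\sgn F_{u_0}$.
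\end{proof}

\begin{prop}\label{prop:cancel}
One of the two ends of $Z$ at $u_0$ is oriented towards $u_0$, and the other away from it.
\end{prop}
\begin{proof}
Regard the $z$-coordinates of the points $p_j$ as functions on $\widetilde Z$. Differentiating $h_j(u(p_j))=0$ gives $\lambda_j=-\partial_z(h_j\circ u)(p_j)\,dp_j$. At $p_3$ and $p_4$ we have $\partial_z=-\eps^{-1}\partial_w$. Hence
\[
\lambda_1\wedge\dots\wedge\lambda_4=\gamma\,\eps^{-2}\,dp_1\wedge\dots\wedge dp_4,
\]
where $\gamma$ has a nonzero limit as $u\to u_0$. By Lemma \ref{lem:glue}, the $p_j$ are local coordinates on $\widetilde Z$, so $\eps$ is a coordinate on each end of $Z$. Since $\eps^2>0$, the same lemma shows that $\widetilde Z$ is oriented by $\pm dp_1\wedge\dots\wedge dp_4$, with the same sign over both ends.

In these coordinates, by \eqref{eq:four}, the vectors $\partial_\eps,-X_1,-X_2,-X_3$ are
\[
(0,0,1,-1),\quad(1,1,1,1),\quad(1,-1,\eps,-\eps),\quad(1,1,\eps^2,\eps^2).
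\]
They remain independent at $\eps=0$, so their determinant has constant sign for small $\eps$. Thus $Z$ is oriented by $d\eps$ on both ends, or by $-d\eps$ on both. As $\eps>0$ on one end and $\eps<0$ on the other, the proposition follows.
\end{proof}

\section{Invariance of the signed count}
\begin{proof}[Proof of part {\rm(a)} of the Theorem]
Let $(\bx,J_0)$ and $(\bx',J_1)$ be generic, with configurations of the same type. Hamiltonians that are odd under $\tau$ generate isotopies commuting with $\tau$. These preserve $\alpha$, the orientation and the spin structure, so they preserve the count.

Such an isotopy carries $\bx'$ to $\bx$. Using Hamiltonians that are quadratic near the points, we can also change its derivative by any element of $GL_n^+(\RR)$ at a real point, and by any element of $Sp(2n,\RR)$ at one point of a conjugate pair. These groups act transitively on the possible values of $J$ there. We may therefore assume that $\bx'=\bx$ and that $J_0=J_1$ at the points of $\bx$.

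Join $J_0$ to $J_1$ by a generic path that is constant at these points. By Lemma \ref{lem:orient} and Propositions \ref{prop:mod} and \ref{prop:cancel}, adding the wall curves to $Z$ gives a compact oriented $1$-manifold. Its boundary consists of the $J_1$-spheres with signs $s(u)$ and the $J_0$-spheres with signs $-s(u)$. These signs add up to zero.
\end{proof}

\begin{remark}
For $n=2$, part (a) does not need $L$ to be orientable. The same proof applies with $N$ the total space of $\det T^*L$, which is an orientable $3$-manifold and hence spin.
\end{remark}

\section{Remarks on the moduli spaces}\label{sec:mod}
We use Gromov compactness and the following two standard facts.

\smallskip
\emph{Transversality} (\cite[Chapters 3 and 6]{MS}, and \cite{W1,W3} for real curves). Consider $\tau$-invariant finite collections of simple spheres with distinct images, subject to conditions on their values and first derivatives at distinct points of the domains. For generic $J$, and for a generic path with generic ends, these moduli spaces are regular and have the expected dimension. This is the meaning of ``generic'' in this paper. The proof perturbs $J$ only near injective points outside $L\cup\bx$, so the values of $J_t$ on $\bx$ may be prescribed.

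\smallskip
\emph{Gluing} (\cite[\S7.1]{FOOO}, \cite[\S4]{BC}; compare \cite[Chapter 10]{MS}). Suppose that two discs joined at a boundary node form a regular point of a zero-dimensional moduli space of such nodal discs. Then exactly one end of the corresponding one-dimensional moduli space of smooth discs converges to it.

\begin{proof}[Proof of Proposition \ref{prop:mod}]
Transversality and \eqref{eq:dim} make $Z$ a $1$-manifold with the stated boundary. The condition $du(z_i)=0$ has codimension at least $n\ge2$, so it holds neither on $Z$ nor on the isolated reducible curves found below.

Let $u_0$ be any real stable map of class $\alpha$ through $\bx$. Let $C_1,\dots,C_\ell$ be the distinct simple spheres underlying it, with multiplicities $m_j$ and Chern numbers $d_j$. Let $k_j$ be the number of points of the domain of $C_j$ that map to $\bx$, so that $\sum k_j\ge k$. Put
\[
\iota_j=d_j+n-3-(n-1)k_j .
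\]
With $t$ free, a $\tau$-invariant subcollection moves in dimension $1+\sum\iota_j$, the sum being over its members. Hence $\iota_j\ge-1$ for all $j$, and $\iota_j\ge0$ if $C_j$ is not $\tau$-invariant. Strong semi-positivity now gives $d_j\ge1$. By \eqref{eq:dim},
\begin{equation}\label{eq:count}
\sum(m_j-1)d_j+(3-n)(\ell-1)+(n-1)\Big(\sum k_j-k\Big)=-\sum\iota_j\le1,
\end{equation}
and the three terms on the left are nonnegative.

A connected union of constant components carries at most one marked point. By stability, $u_0$ has no constant component if it has only one nonconstant one. If it has two, a constant component must carry a marked point and join them. In particular $u_0\in Z$ when $\ell=m_1=1$, and we exclude this case from now on. Note also that if $\sum k_j=k$, then each real point of $\bx$ has a unique preimage, so some $C_j$ is $\tau$-invariant.

\smallskip
(1) \emph{The case $n=3$.} If $C_j$ is $\tau$-invariant, then $d_j$ is even because $L$ is orientable. Thus every $\iota_j\ge0$, and \eqref{eq:count} gives $m_j=1$, $d_j=2k_j$ and $\sum k_j=k$. The whole collection moves in dimension one.

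Consider pairs of distinct points of the domains with the same image. A pair preserved by conjugation imposes one condition. Any other pair, or two different pairs, impose at least two. So there is at most one pair, and it is preserved by conjugation. The image of $u_0$ is connected, so $\ell=2$. One sphere is $\tau$-invariant, hence both are, and they meet at real points of their domains. Their common point is not in $\bx$, so there is no constant component. By transversality, $u_0$ is a wall curve.

\smallskip
(2) \emph{The case $n=2$, $\ell\ge2$.} Now \eqref{eq:count} gives $\ell=2$, $m_j=1$, $\sum k_j=k$ and $\{\iota_1,\iota_2\}=\{0,-1\}$. Again both spheres are $\tau$-invariant and there is no constant component. The single node is real, and by transversality $u_0$ is a wall curve.

\smallskip
(3) \emph{The case $n=2$, $\ell=1$.} Here $m_1=2$, $d_1=k_1=k=1$ and $\iota_1=-1$. Simple spheres $v$ of this kind are isolated, and they cannot degenerate since $c_1=1$. So they are finite in number. By transversality they are immersed with transverse double points, and their normal bundles have degree $-1$.

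Suppose first that $u_0$ factors continuously through $v$. Extend $v$ to an immersion of its normal disc bundle, and pull back $J_t$. Any sphere near $u_0$ lifts to this bundle, in twice the class of the zero section. This class $B$ has $B\cdot B-c_1(B)+2=-4$, whereas this number is nonnegative for a simple sphere by the adjunction inequality \cite[\S2.6]{MS}. So $u_0$ is not a limit of $Z$. The maps that factor in this way form a closed set, and we discard them.

Otherwise $u_0$ consists of two copies of $v$, joined along the two different branches at a double point, which is not in $\bx$. One copy carries the marked point, so conjugation preserves both copies and the node. An infinitesimal deformation has $\dot t=0$ and reparametrizes the marked copy, since $\iota_1=-1$. It reparametrizes the other copy, since the normal degree is negative. It fixes the node, since the branches are transverse. So $u_0$ is a wall curve.

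\smallskip
For a fixed generic $J$ all these dimensions drop by one, so none of (1)--(3) occurs at $t=0,1$. Given a wall curve, apply gluing to one half of its first component together with either half of the second, and double the resulting discs. These spheres are simple, since all multiple covers lie in the discarded closed set. This gives exactly the two stated ends. The closure of $Z$ is compact and wall curves are isolated from one another, so there are finitely many of them.
\end{proof}

\section{Comparison with the coherent orientation of discs}

\subsection{The $A$- and $B$-signs}
Let $H$ be the closed upper half-sphere. The disc $u|_H$ has $r$ boundary marked points and $c=(k-r)/2$ interior ones. By \cite[\S8.1]{FOOO}, an orientation and a spin structure on the boundary condition orient the determinant line of a Cauchy--Riemann operator over $H$. We use only that this orientation is natural under isomorphisms, continuous in the operator, and compatible with direct sums up to a sign depending on ranks and degrees.

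Orient the moduli space of marked discs in this way, with the marked points oriented as in $H^c\times(\partial H)^r$. The \emph{$A$-sign} of $u|_H$ is the sign of the Jacobian of the evaluation map to $M^c\times L^r$. For $n=2$ the number $r$ is odd, and the \emph{$B$-sign} is the $A$-sign times the sign of a permutation that puts the boundary points in cyclic order. Cho's counts are the sums of these signs over all halves of real spheres of class $\alpha$ through $\bx$.

\subsection{Relation to $s(u)$}
We write $\doteq$ for equality up to a sign that depends only on $n,k,r$.

\begin{proof}[Proof of part {\rm(b)} of the Theorem]
The lower half of $u$ is the upper half of $u(-z)$, so it suffices to treat $u|_H$. We may assume that $\infty$ is unmarked.

Let $Q$ be the sum of the normal spaces $(W_u/\operatorname{im}du)_{z_i}$ over $z_i\in H$, with real parts taken at real points. It is oriented by $N$, by $\partial H$ and by the complex structure. For a Cauchy--Riemann operator $D$ on $W_u$, let $D^{\tan}$ be its restriction to the real sections tangent at the marked points. Then $\det D=\det D^{\tan}\otimes\det Q$, so the coherent orientation orients $\det D^{\tan}$. Let $a(u)$ be the resulting sign of the basis $X_1,X_2,X_3$ of $\ker D_u^{\tan}$.

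In the Jacobian of the evaluation map, the motion of the marked points accounts for the directions tangent to the curve. So for $n=3$ the $A$-sign is $\doteq a(u)$. For $n=2$, the sign $a(u)$ has one more factor, from evaluating the real holomorphic sections of $\Lambda_u$ at the marked points. These sections are the real polynomials of degree less than $k$. The factor is the sign of a Vandermonde determinant, which is $\doteq$ the sign of $\prod_{i<j}(z_j-z_i)$ taken over the real marked points. So for $n=2$ the $B$-sign is $\doteq a(u)$. It remains to show that $a(u)\doteq s(u)$.

Let $P=\prod_{i=1}^k(z-z_i)$. After a homotopy of $e$ near the marked points, $\hat e=(e_1,e_2/P,e_3/P)$ is a frame of $W_u$ over $\CC$ with $\hat e_1(z_i)=\partial_zu(z_i)$. It identifies $W_u$ with
\[
W_0=\cO\oplus\cO(k)\oplus\cO(k).
\]
Let $D_0$ be the Dolbeault operator of $W_0$. In the frame $e$, the operator $D_\theta=(1-\theta)D_0+\theta D_u$ is $\dbar+\theta A$. Lemma \ref{lem:frame}(iii) holds for $D_\theta$ with the same proof. So multiplication by $e$, as a map from $\dbar+\theta A$ to $D_\theta^{\tan}$, is bijective on kernels and injective on cokernels. Both indices are $3$, so it identifies the determinant lines, continuously in $\theta$. The Leray--Schauder sign is the sign obtained by transport in the determinant line from the identity. Thus \eqref{eq:or} is the transport of the standard orientation of $\ker\dbar=\RR^3$, and we may compare the two orientations at $\theta=0$.

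We claim that the spin structure induced on the real part of $W_0$ depends only on $k$ and $r$. Take a germ of a curve in $N$ through a real point of $\bx$ at $z=0$, with a positive frame $(\partial_zu,\nu_2,\nu_3)$. Lift this frame to the spin bundle of $N$, and lift \eqref{eq:frame} to that of $\widetilde N$, so that the lifts agree for $z>0$. Here we ignore positive rescalings of the frame vectors. For $z<0$ the lifts differ by an element $\rho\in Spin(3)$ covering $\operatorname{diag}(1,-1,-1)$. The framed germs form a connected space, and all points carry the same local model, so $\rho$ is a universal constant. As $z$ runs from $+\infty$ to $-\infty$, the lifts of $e$ and $\hat e$ therefore come to differ by $\rho^r$. The lift of $e$ closes up, and near $\infty$ the frame $e$ is a positive rescaling of the standard frame $(\hat e_1,z^k\hat e_2,z^k\hat e_3)$. This proves the claim.

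Now $\ker D_0$ consists of the sections $q_1\hat e_1+q_2\hat e_2+q_3\hat e_3$, where $q_1\in\RR$ and $q_2,q_3$ are real polynomials of degree at most $k$. By the claim, its coherent orientation is $\doteq$ the one given by the coefficients of $q_1,q_2,q_3$. Consider the isomorphism
\[
\Phi(q)=\big(\text{coefficient of $z^k$ in $q$},\ (q(z_i))_{z_i\in H}\big)\in\RR\oplus\RR^r\oplus\CC^c .
\]
The map $\ker D_0\to Q$ records the values $q_2(z_i),q_3(z_i)$. On its kernel, the coordinates in the frame $e$ are $q_1$ and the two coefficients of $z^k$. So our orientation of $\ker D_0^{\tan}$, together with that of $Q$, is $\doteq$ the orientation given by the coordinates $(q_1,\Phi(q_2),\Phi(q_3))$. The change of coordinates has determinant $(\det\Phi)^2>0$. Hence $a(u)\doteq s(u)$.
\end{proof}

\begin{remark}\label{rem:rel}
A relative spin structure differs from our spin structure by a class $y\in H^2(M,L;\ZZ/2)$, and it multiplies the sign of a disc of class $\beta$ by $(-1)^{y(\beta)}$ \cite[\S8.1]{FOOO}. The conjugation formula used in \cite{C} requires the structure to be $\tau$-invariant \cite{FOOO2}, that is, $\tau^*y=y$. In that case the extra factor is the same for the two halves of any real sphere. It is therefore locally constant on $Z$ and the same on the two ends at a wall curve, and the counts remain invariant.

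The condition cannot simply be dropped. In $\CP^1\times\CP^1$, let $y$ be the mod $2$ intersection number with $(\{i\}\times\CP^1)\cup(\CP^1\times\{i\})$. The only curve of bidegree $(1,1)$ through three generic real points is the graph of an element of $PGL_2(\RR)$. The extra factor is the sign of its determinant, which depends on the points.
\end{remark}

\begin{thebibliography}{FOOO2}
\bibitem[BC]{BC} P. Biran and O. Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221.
\bibitem[Ch]{Ch} X. Chen, \emph{Steenrod pseudocycles, lifted cobordisms, and Solomon's relations for Welschinger's invariants}, arXiv:1809.08919.
\bibitem[C]{C} C.-H. Cho, \emph{Counting real $J$-holomorphic discs and spheres in dimension four and six}, J. Korean Math. Soc. 45 (2008); arXiv:math/0604501.
\bibitem[De]{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.
\bibitem[Do]{Do} S. K. Donaldson, \emph{Floer Homology Groups in Yang--Mills Theory}, Cambridge University Press, 2002.
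\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Intersection Floer Theory: Anomaly and Obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.
\bibitem[FOOO2]{FOOO2} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Antisymplectic involution and Floer cohomology}, Geom. Topol. 21 (2017); arXiv:0912.2646.
\bibitem[G]{G} P. Georgieva, \emph{Open Gromov--Witten disk invariants in the presence of an anti-symplectic involution}, Adv. Math. 301 (2016); arXiv:1306.5019.
\bibitem[HWZ]{HWZ} H. Hofer, K. Wysocki and E. Zehnder, \emph{Applications of polyfold theory I: The polyfolds of Gromov--Witten theory}, Mem. Amer. Math. Soc. 248 (2017).
\bibitem[H]{H} J. Hu, \emph{Gromov--Witten invariants of blow-ups along points and curves}, Math. Z. 233 (2000).
\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.
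\bibitem[S]{S} J. P. Solomon, \emph{Intersection theory on the moduli space of holomorphic curves with Lagrangian boundary conditions}, arXiv:math/0606429.
\bibitem[W1]{W1} J.-Y. Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005).
\bibitem[W2]{W2} J.-Y. Welschinger, \emph{Spinor states of real rational curves in real algebraic convex 3-manifolds and enumerative invariants}, Duke Math. J. 127 (2005); arXiv:math/0311466.
\bibitem[W3]{W3} J.-Y. Welschinger, \emph{Enumerative invariants of strongly semipositive real symplectic six-manifolds}, arXiv:math/0509121.
\end{thebibliography}

\end{document}
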